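\documentclass[reqno]{amsproc}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Optimal volume growth conditions]{Optimal volume growth conditions for quasilinear differential inequalities with a gradient term on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m>1$ and $(p,q)\in\mathbb R^2$, we determine all nondecreasing functions $W$ for which the volume bound $V(r)\lesssim W(r)$ excludes nonconstant positive solutions of $\Delta_m u+u^p|\nabla u|^q\le0$ on complete Riemannian manifolds. When $q<m-1$ and $p+q<m-1$, the condition is
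$\int^\infty (r/\ln W(r))^{1/(m-1-q)}dr=\infty$. This settles the critical range left open by Qin, Sun and Xiao, and extends Grigor'yan's test for stochastic completeness to the $m$-Laplacian. On the half-line $p+q=m-1$, $p\ge0$, we find the exact condition at the critical volume entropy. In every region, the conditions are optimal even for smooth solutions of the corresponding equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, complete, noncompact Riemannian manifold of dimension at least two, without boundary. This paper concerns positive weak solutions of
\begin{equation}\label{equ}
\Delta_m u+u^p|\nabla u|^q\le0\quad\mbox{on $M$},
\end{equation}
where $\Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$ with $m>1$, and $p,q$ are arbitrary real numbers. Nonconstant solutions are called nontrivial.

Fix $o\in M$. We write $\rho(x)$ for the distance from $x$ to $o$ and $\mu$ for the Riemannian measure, and put
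\[
B_r=\{x\in M:\rho(x)<r\},\qquad V(r)=\mu(B_r).
\]

Sun and Xu \cite{SX} (see also Sun--Xiao--Xu \cite{SXX}) asked which upper bounds on $V$, with no assumption on curvature, exclude nontrivial positive solutions of \eqref{equ}. They gave a sufficient bound for each $(p,q)$, and Qin, Sun and Xiao \cite{QSX} recently improved these bounds. Our purpose is to give a necessary and sufficient condition on the bound, for all $(p,q)$.

We use the partition of $\mathbb R^2$ introduced in \cite{SX}:
\begin{align*}
&G_1=\{p\ge0,\ m-1-p<q<m\}, &&G_2=\{q\ge m\},\\
&G_3=\{p<0,\ m-1<q<m\}, &&G_4=\{p<0,\ q=m-1\},\\
&G_5=\{p\ge0,\ p+q=m-1\}, &&G_6=\{p+q<m-1,\ q<m-1\}.
\end{align*}
For $p>0$ let
\begin{equation}\label{def-H}
H(p)=\min_{z>0}\big(z^{-p}+(m-1)z\big)=(p+1)\Big(\frac{m-1}{p}\Big)^{\frac p{p+1}}.
\end{equation}

Our first theorem gives the sufficient conditions. Its new parts are \textbf{(V)} and \textbf{(VI)}. The converse of all six parts is Theorem \ref{thm-ex}.

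\begin{theorem}\label{thm-non}
Inequality \eqref{equ} has no nontrivial positive solution in each of the following cases.
\begin{enumerate}
\item[\textbf{(I)}] $(p,q)\in G_1$ and
\begin{equation}\label{vol-1}
\int^\infty r^p\Big(\frac r{V(r)}\Big)^{\frac{p+q-m+1}{m-1}}dr=\infty.
\end{equation}
\item[\textbf{(II)}] $(p,q)\in G_2$ and
\begin{equation}\label{vol-2}
\int^\infty\Big(\frac r{V(r)}\Big)^{\frac1{m-1}}dr=\infty.
\end{equation}
\item[\textbf{(III)}] $(p,q)\in G_3$ and
\begin{equation}\label{vol-3}
\int^\infty\Big(\frac r{V(r)}\Big)^{\frac{q-m+1}{m-1}}dr=\infty.
\end{equation}
\item[\textbf{(IV)}] $(p,q)\in G_4$ and
\begin{equation}\label{vol-4}
\liminf_{r\to\infty}\frac{\ln(2+V(r))}{r}=0.
\end{equation}
\item[\textbf{(V)}] $(p,q)\in G_5$, and either $p>0$ and
\begin{equation}\label{vol-5}
\liminf_{r\to\infty}e^{-H(p)r}V(r)=0,
\end{equation}
or $p=0$ and
\begin{equation}\label{vol-50}
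\int^\infty\Big(\frac{e^r}{V(r)}\Big)^{\frac1{m-1}}dr=\infty.
\end{equation}
\item[\textbf{(VI)}] $(p,q)\in G_6$ and
\begin{equation}\label{vol-6}
\int^\infty\Big(\frac r{\ln(2+V(r))}\Big)^{\frac1{m-1-q}}dr=\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
We compare Theorem \ref{thm-non} with \cite{SX} and \cite{QSX}.
\begin{enumerate}
\item[(i)] In $G_6$, the hypothesis of \cite{SX} is $V(r)\lesssim e^{\kappa r\ln r}$ with $\kappa<\frac{m-1-q}{m-1-p-q}$, and that of \cite{QSX} is $\liminf r^{q-m}\ln V(r)=0$. The growth $\exp(Cr^{m-q})$ and its logarithmic corrections are explicitly left open in \cite{QSX}. Condition \eqref{vol-6} holds whenever this lower limit is finite. It also holds, for instance, if
\[
\ln V(r)\lesssim r^{m-q}(\ln r\cdot\ln\ln r)^{m-1-q}\quad\mbox{for large $r$}.
\]

\item[(ii)] In $G_5$, the hypothesis of \cite{SX} is $V(r)\lesssim e^{\kappa r}$ with $\kappa<\frac{\min\{m-1,1\}}{2e}$. That of \cite{QSX} is $\liminf r^{-1}\ln V(r)<H(p)$, where $H(0)=1$, and examples there show that equality cannot be allowed in general. Part \textbf{(V)} decides what happens at equality. For $p>0$, the bound $V(r)=o(e^{H(p)r})$ suffices, while $O(e^{H(p)r})$ does not. For $p=0$, even $V(r)\lesssim e^r(r\ln r)^{m-1}$ suffices.

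\item[(iii)] Part \textbf{(II)} follows from Holopainen's theorem \cite{Holo}, as noted in \cite{SX}. Parts \textbf{(I)}, \textbf{(III)} and \textbf{(IV)} are due to \cite{QSX} for solutions that are locally bounded above and away from zero; see that paper also for the relation of \textbf{(III)} to work of Goffi. We include short proofs in order to cover all solutions in $W^{1,m}_{loc}(M)$, the class used in \cite{SX}.
\end{enumerate}
\end{remark}

The proof of \textbf{(VI)} uses the inequality only on a sublevel set. For $p=q=0$ it gives the following weak maximum principle at infinity.

\begin{corollary}\label{cor-wmp}
Suppose that
\begin{equation}\label{vol-wmp}
\int^\infty\Big(\frac r{\ln(2+V(r))}\Big)^{\frac1{m-1}}dr=\infty.
\end{equation}
Let $v\in C(M)\cap W^{1,m}_{loc}(M)$ be bounded below, and let $T>\inf_Mv$ and $l>0$. Then $v$ is not a weak solution of $\Delta_mv+l\le0$ in $\{v<T\}$.
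\end{corollary}

Let us recall where these conditions come from. Cheng and Yau \cite{CY} showed that quadratic volume growth forces positive superharmonic functions to be constant. The integral form of their result, which is \eqref{vol-2} with $m=2$, is due to Grigor'yan, Karp and Varopoulos; see the survey \cite{G99}. In $\mathbb R^n$, the critical exponents of \eqref{equ} for $p>0$, $q\ge0$ go back to Mitidieri and Pohozaev \cite{MP}. For $\Delta u+u^p\le0$ on manifolds, with $p>1$, Grigor'yan and Sun \cite{GS} found the sharp power and logarithm in the volume bound. The corresponding case of \eqref{vol-1} was conjectured by Grigor'yan, Sun and Verbitsky \cite{GSV}. For $q=0$, this criterion was proved by Gu, Hao, Huang and Sun using flow decomposition (see \cite{GHHS1,GHHS2} for graphs), and by Qin and Sun \cite{QS} using test functions.

The exponential scale in $G_5$ is related to the bottom of the spectrum. For $m=2$ and $(p,q)=(1,0)$, condition \eqref{vol-5} corresponds to the volume estimate of Li and Wang \cite{LW} for manifolds with positive spectrum. Buckley and Koskela \cite{BK} obtained the $L^m$ version of that estimate, which corresponds to $(p,q)=(m-1,0)$.

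The scale in $G_6$ is that of stochastic completeness. For $m=2$, \eqref{vol-wmp} is Grigor'yan's test \cite{G86,G99}, and Pigola, Rigoli and Setti \cite{PRS03} proved that stochastic completeness is equivalent to the weak maximum principle at infinity. Thus the case $m=2$, $q=0$ of \textbf{(VI)} is classical. For quasilinear operators, the volume conditions for the weak maximum principle that we know of have the form $\liminf r^{q-m}\ln V(r)<\infty$; see \cite{PRS05} for $q=0$ and Bianchini--Mari--Pucci--Rigoli \cite{BMPR} for gradient terms.

Grigor'yan's proof uses the heat equation. It moves back in time by a small step whenever the radius doubles, and the divergence of the integral ensures that time zero is reached. We borrow this scheme, but let the \emph{level of the solution} play the role of time. The estimate that makes this possible is Lemma \ref{lem-key}.

Our second theorem shows that no condition in Theorem \ref{thm-non} can be weakened. The examples in \cite{SX,QSX} have special growth, built from powers, exponentials and iterated logarithms. Here the bound is only assumed to be monotone. We call a nondecreasing function $W:[1,\infty)\to(0,\infty)$ \emph{$(p,q)$-admissible} if the condition attached to $(p,q)$ in Theorem \ref{thm-non} holds with $W$ in place of $V$.

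\begin{theorem}\label{thm-ex}
Let $(p,q)\in\mathbb R^2$ and $n\ge2$. Suppose that the nondecreasing function $W:[1,\infty)\to(0,\infty)$ is not $(p,q)$-admissible.
\begin{enumerate}
\item[\textbf{(A)}] There is a smooth complete metric on $\mathbb R\times\mathbb S^{n-1}$, with $V(r)\le W(r)$ for all $r\ge1$, for which the equation
\begin{equation}\label{equation}
\Delta_mu+u^p|\nabla u|^q=0
\end{equation}
has a smooth positive solution without critical points.
\item[\textbf{(B)}] There is a smooth complete rotationally symmetric metric on $\mathbb R^n$, with $V(r)\le W(r)$ for all $r\ge1$, for which \eqref{equ} has a nontrivial positive radial solution of class $C^1$.
\end{enumerate}
\end{theorem}

If $W$ is admissible and $V(r)\lesssim W(r)$ for large $r$, then $V$ is admissible. Hence the two theorems combine as follows.

\begin{corollary}\label{cor-iff}
Let $(p,q)\in\mathbb R^2$ and $n\ge2$. For a nondecreasing function $W:[1,\infty)\to(0,\infty)$, the following are equivalent.
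\begin{enumerate}
\item[(a)] $W$ is $(p,q)$-admissible.
\item[(b)] No $n$-dimensional $M$ with $V(r)\lesssim W(r)$ for large $r$ carries a nontrivial positive solution of \eqref{equ}.
\item[(c)] No such $M$ carries a smooth positive solution of \eqref{equation} without critical points.
\end{enumerate}
\end{corollary}

\begin{remark}
Corollary \ref{cor-iff} characterizes volume bounds. It does not say that every manifold whose volume function is not admissible carries a solution; this is false already for superharmonic functions \cite{G99}. Taking $p=q=0$ in Theorem \ref{thm-ex} shows that \eqref{vol-wmp} is optimal in Corollary \ref{cor-wmp} for every $m>1$.
\end{remark}

\noindent\textbf{Notations.} We write $X\lesssim Y$ if $X\le CY$, where the positive constant $C$ may change from line to line. Also, $t_+=\max\{t,0\}$.

\section{Nonexistence}

By a \emph{test function} we mean a bounded nonnegative function in $W^{1,m}(M)$ with compact support. Where $\nabla u=0$, the value of $|\nabla u|^q$ is $0$, $1$ or $+\infty$ according as $q>0$, $q=0$ or $q<0$.

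\begin{definition}
A positive solution of \eqref{equ} is a function $u\in W^{1,m}_{loc}(M)$ such that $u>0$ a.e., $u^p|\nabla u|^q\in L^1_{loc}(M)$, and
\begin{equation}\label{weak}
\int_Mu^p|\nabla u|^q\psi\,d\mu\le\int_M|\nabla u|^{m-2}(\nabla u,\nabla\psi)\,d\mu
\end{equation}
for every test function $\psi$.

We say that $v\in W^{1,m}_{loc}(M)$ satisfies $\Delta_mv+c|\nabla v|^q\le0$ \emph{below the level $T$} if
\begin{equation}\label{weak-T}
c\int_{\{\psi>0\}}|\nabla v|^q\psi\,d\mu\le\int_M|\nabla v|^{m-2}(\nabla v,\nabla\psi)\,d\mu
\end{equation}
for every test function $\psi$ that vanishes on $\{v\ge T'\}$ for some $T'<T$.
\end{definition}

We use two standard facts. First, a positive solution $u$ is a weak supersolution of the $m$-Laplace equation. The weak Harnack inequality \cite[Chapter 3]{HKM} gives $\int_Bu^sd\mu\le C(\essinf_Bu)^s$ on small coordinate balls $B$, for some $s>0$. Therefore
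\begin{equation}\label{lower}
u^{-1}\in L^\infty_{loc}(M).
\end{equation}
Second, let $v\in W^{1,m}_{loc}(M)$ and $t>\essinf v$. If $\nabla v=0$ a.e.\ on $\{v<t\}$, then $v$ is constant. Indeed, $\min\{v,t\}$ is constant since $M$ is connected, and this constant is less than $t$.

The following lemma is the main estimate of the paper.

\begin{lemma}\label{lem-key}
Let $k=m-1-q>0$, and let $v$ satisfy $\Delta_mv+|\nabla v|^q\le0$ below the level $T$. Put
\[
E(t,R)=\int_{B_R\cap\{v\le t\}}|\nabla v|^{m-1}d\mu.
\]
For $\lambda\ge1$ and $R>0$ set $N=\lambda^kR/32$ and $\tau=R/(32\lambda)$. If $N\ge1$ and $t+3\tau<T$, then
\begin{equation}\label{key}
E(t,R/2)\le e^{N}\big(E(t-\tau,R)+2e^{-4N}V(R)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $w=|\nabla v|$ and
\[
a=\lambda^{k+1},\qquad b=\lambda^k/4,\qquad s=t-\tau,\qquad\varepsilon=e^{-4N}.
\]
Then $a\tau=N$ and $bR/2=4N$. Define
\[
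\Phi=\exp\big(-a(v-s)_+-b(\rho-R/2)_+\big),\qquad\psi=(\Phi-\varepsilon)_+.
\]
The function $\psi$ vanishes where $\rho\ge R$ and where $v\ge s+4\tau=t+3\tau$. Since $M$ is complete, $\psi$ has compact support and may be used in \eqref{weak-T}. Let $\Omega=\{\Phi>\varepsilon\}\subset B_R$. As $|\nabla\rho|\le1$, we obtain
\begin{equation}\label{key-1}
\int_\Omega w^q\psi\,d\mu+a\int_{\Omega\cap\{v>s\}}w^m\Phi\,d\mu
\le b\int_{\Omega\setminus B_{R/2}}w^{m-1}\Phi\,d\mu<\infty.
\end{equation}
Split $\Omega$ into
\[
\Omega_1=\Omega\cap\{v\le s\},\quad
\Omega_2=\{v>s,\ \Phi\ge2\varepsilon\},\quad
\Omega_3=\{v>s,\ \varepsilon<\Phi<2\varepsilon\}.
\]
Since $\Phi\le1$, the contribution of $\Omega_1$ to the right side of \eqref{key-1} is at most $b\,(E(s,R)-E(s,R/2))$.

We have $w^q\ge\lambda^kw^{m-1}$ if $w\le1/\lambda$, and $aw^m\ge\lambda^kw^{m-1}$ if $w\ge1/\lambda$. On $\Omega_2$ we also have $\psi\ge\Phi/2$, so
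\[
w^q\psi+aw^m\Phi\ge\tfrac12\lambda^kw^{m-1}\Phi=2bw^{m-1}\Phi\quad\mbox{on $\Omega_2$}.
\]
Finally, $w^{m-1}\le w^m+1$ and $b\le a$ give
\[
bw^{m-1}\Phi\le aw^m\Phi+2b\varepsilon\quad\mbox{on $\Omega_3$}.
\]
Inserting these three estimates in \eqref{key-1} and dividing by $b$, we find
\[
\int_{\Omega_2}w^{m-1}\Phi\,d\mu\le E(s,R)-E(s,R/2)+2\varepsilon V(R).
\]
On $B_{R/2}\cap\{s<v\le t\}$ we have $\Phi\ge e^{-N}\ge2\varepsilon$. Hence this set lies in $\Omega_2$, and the left side is at least
\[
e^{-N}\big(E(t,R/2)-E(s,R/2)\big)\ge e^{-N}E(t,R/2)-E(s,R/2).
\]
This proves \eqref{key}.
\end{proof}

When \eqref{key} is iterated, the factors $e^N$ accumulate. They can be absorbed if $N$ at least doubles at each step. Since $V$ may be irregular, this requires a selection of the radii.

\begin{lemma}\label{lem-radii}
Let $k,\epsilon>0$, and let $L:[1,\infty)\to(0,\infty)$ be nondecreasing with $\int^\infty(r/L(r))^{1/k}dr=\infty$. Then there are $R_j\ge1$ and $\lambda_j>0$, $j\ge1$, such that
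\[
R_{j+1}\ge2R_j,\qquad\lambda_{j+1}\ge\lambda_j,\qquad32L(R_j)\le\lambda_j^kR_j,
\]
\[
R_j/\lambda_j\le\epsilon,\qquad\sum_jR_j/\lambda_j=\infty.
\]
\end{lemma}

\begin{proof}
The requirement $R_j/\lambda_j\le\epsilon$ can be met at the end, since replacing $\lambda_j$ by $\max\{\lambda_j,R_j/\epsilon\}$ preserves the other properties.

Put $\nu_i=(32\cdot2^{-i}L(2^i))^{1/k}$. By monotonicity, $\int_{2^i}^{2^{i+1}}(r/L)^{1/k}dr\lesssim2^i/\nu_i$, so $\sum_i2^i/\nu_i=\infty$. If some subsequence satisfies $\nu_{i_j}\le\nu<\infty$, take $R_j=2^{i_j}$ and $\lambda_j=\nu$.

Otherwise $\nu_i\to\infty$, and infinitely many indices $i$ satisfy $\nu_i=\min_{l\ge i}\nu_l$. List them as $i_1<i_2<\cdots$, and take $R_j=2^{i_j}$ and $\lambda_j=\nu_{i_j}$. The sequence $\lambda_j$ is nondecreasing. If $i_{j-1}<i\le i_j$, then $\min_{l\ge i}\nu_l$ is attained at a listed index $i_{j'}$ with $j'\ge j$, so $\nu_i\ge\lambda_j$. Consequently
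\[
\sum_{i_{j-1}<i\le i_j}2^i/\nu_i\le2R_j/\lambda_j,
\]
and $\sum_jR_j/\lambda_j=\infty$.
\end{proof}

\begin{proposition}\label{prop-wmp}
Let $q<m-1$ and $c>0$, and assume \eqref{vol-6}. If $v$ is bounded below and satisfies $\Delta_mv+c|\nabla v|^q\le0$ below a level $T>\essinf v$, then $v$ is constant.
\end{proposition}

\begin{proof}
Let $k=m-1-q$. After multiplying $v$ and $T$ by $c^{-1/k}$, we may assume $c=1$. Fix $t\in(\essinf v,T)$. Apply Lemma \ref{lem-radii} with $L=\ln(2+V)$ and $\epsilon=T-t$, and put $N_j=\lambda_j^kR_j/32$ and $\tau_j=R_j/(32\lambda_j)$. Then $\lambda_j\to\infty$ and
\[
N_{j+1}\ge2N_j,\qquad V(R_j)\le e^{N_j},\qquad t+3\tau_j<T,\qquad\sum_j\tau_j=\infty.
\]
Let $i$ be so large that $\lambda_i\ge1$ and $N_i\ge1$. For $j\ge i$ define
\[
t_i=t,\qquad t_{j+1}=t_j-\tau_j,\qquad E_j=E(t_j,R_j/2).
\]
Since $R_j\le R_{j+1}/2$, Lemma \ref{lem-key} gives
\[
E_j\le e^{N_j}\big(E_{j+1}+2e^{-3N_j}\big).
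\]
Now $t_j\to-\infty$ and $v$ is bounded below, so $E_j=0$ for all large $j$. Iterating, and using $N_i+\dots+N_j\le2N_j$, we get
\[
E(t,R_i/2)\le2\sum_{j\ge i}e^{N_i+\dots+N_j-3N_j}\le2\sum_{j\ge i}e^{-N_j}.
\]
The right side tends to zero as $i\to\infty$. Hence $\nabla v=0$ a.e.\ on $\{v\le t\}$, and $v$ is constant.
\end{proof}

Our last lemma is the usual capacity argument, applied to the measure $e^{-c\rho}d\mu$.

\begin{lemma}\label{lem-cap}
Let $u$ be a positive solution of \eqref{equ}. Let $T>\essinf u$ and $c\ge0$ be such that $u^p|\nabla u|^q\ge c|\nabla u|^{m-1}$ a.e.\ on $\{u<T\}$. Suppose that, for some increasing sequence $R_j\to\infty$,
\[
\sum_jx_j=\infty,\qquad\mbox{where}\quad
x_j=\Big(\frac{(R_{j+1}-R_j)^me^{cR_j}}{V(R_{j+1})}\Big)^{\frac1{m-1}}.
\]
Then $u$ is constant.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be Lipschitz with compact support, and take $\psi=(T-u)_+e^{-c\rho}\varphi^m$ in \eqref{weak}. The term containing $\nabla\rho$ is at most $c\int_M|\nabla u|^{m-1}\psi\,d\mu$, and is absorbed by the left side. Thus
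\[
\int_{\{u<T\}}|\nabla u|^m\varphi^me^{-c\rho}d\mu
\le mT\int_{\{u<T\}}|\nabla u|^{m-1}\varphi^{m-1}|\nabla\varphi|e^{-c\rho}d\mu.
\]
By H\"older's inequality,
\begin{equation}\label{cacc}
\int_{\{u<T\}}|\nabla u|^m\varphi^me^{-c\rho}d\mu\le(mT)^m\int_M|\nabla\varphi|^me^{-c\rho}d\mu.
\end{equation}
For $i<l$ put $X=x_i+\dots+x_l$. Let $\varphi$ be the piecewise linear function of $\rho$ that equals $1$ on $B_{R_i}$, decreases by $x_j/X$ on $[R_j,R_{j+1}]$ for $i\le j\le l$, and vanishes afterwards. The last integral in \eqref{cacc} is at most
\[
\sum_{j=i}^l(x_j/X)^mx_j^{1-m}=X^{1-m}.
\]
Letting $l\to\infty$ and then $i\to\infty$ gives $\nabla u=0$ a.e.\ on $\{u<T\}$.
\end{proof}

In the following six proofs, $u$ denotes a positive solution of \eqref{equ}.

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(I)}]
Put
\begin{equation}\label{def-D}
\delta=p+q-m+1>0,\quad\gamma=\frac\delta{m-1},\quad
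D=\frac{mp+q}\delta=m+\frac{m-q}\gamma.
\end{equation}
Since $D\gamma=p+\gamma+1$, condition \eqref{vol-1} reads $\int^\infty(r^D/V(r))^\gamma\frac{dr}r=\infty$.

Choose $a\in(0,1)$ so small that
\[
\kappa:=p\,\frac{1-a}{1+a}+q-m+1-a>0,
\]
and let $b=1+(m-1)/a$. We claim that there is $C_0$ such that
\begin{equation}\label{point}
2bZ^{m-1}\varphi^{b-1}\le a(1+Y)^{-1-a}Z^m\varphi^b+Y^pZ^q\varphi^b+C_0
\end{equation}
for all numbers $Y>0$, $Z\ge0$ and $\varphi\in(0,1]$. Take $C_0=2bZ_0^{m-1}$ with $Z_0\ge1$. Suppose that the left side exceeds both $C_0$ and the first term on the right. Then $Z\varphi^{1/a}>Z_0$, so $Z>Z_0$ and $\varphi>Z^{-a}$. Moreover,
\[
(1+Y)^{1+a}>\frac a{2b}Z\varphi>\frac a{2b}Z^{1-a}.
\]
For large $Z_0$ this gives $Y\ge c_1Z^{\frac{1-a}{1+a}}$, where $c_1>0$ depends only on $a$ and $b$. Hence $Y^pZ^{q-m+1}\varphi\ge c_1^pZ^\kappa\ge2b$ if $Z_0$ is large enough. The second term on the right of \eqref{point} then dominates the left side, which proves the claim.

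Write $f=u^p|\nabla u|^q$ and $F(R)=\int_{B_R}f\,d\mu$. Given $R>0$ and $\sigma\ge1$, let
\[
\tau=(\sigma R^{m-q})^{-1/\delta},\qquad\varphi=\min\{1,(2-\rho/R)_+\}.
\]
Taking $\psi=(1+(1+u/\tau)^{-a})\varphi^b$ in \eqref{weak}, we obtain
\[
\int_Mf\varphi^bd\mu+\frac a\tau\int_M\Big(1+\frac u\tau\Big)^{-1-a}|\nabla u|^m\varphi^bd\mu
\le\frac{2b}R\int_{B_{2R}\setminus B_R}|\nabla u|^{m-1}\varphi^{b-1}d\mu.
\]
To estimate the right side, use \eqref{point} with $Y=u/\tau$ and $Z=R|\nabla u|/\tau$, multiplied by $\tau^{m-1}R^{-m}=\sigma^{-1/\gamma}R^{-D}$. The result is
\begin{equation}\label{rec}
F(R)\le(\sigma-1)\big(F(2R)-F(R)\big)+\tfrac12\sigma^{-1/\gamma}Q(R),
\end{equation}
where $Q(R)=2C_0R^{-D}V(2R)$.

We finish with the summation argument of \cite{QS,QSX}. If $u$ is nontrivial, then $F(R)>0$ for large $R$. The choice $\sigma=1$ shows that $F(R)\le Q(R)$. We may therefore take $\sigma=(Q(R)/F(R))^\gamma$ in \eqref{rec}, which gives $F(2R)\ge(1+\frac1{2\sigma})F(R)$. As $\sigma\ge1$, it follows that
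\[
Q(R)^{-\gamma}=\sigma^{-1}F(R)^{-\gamma}\lesssim F(R)^{-\gamma}-F(2R)^{-\gamma}.
\]
Thus $\sum_jQ(2^j)^{-\gamma}<\infty$. Since $\int_{2R}^{4R}(r^D/V(r))^\gamma\frac{dr}r\lesssim Q(R)^{-\gamma}$, this contradicts \eqref{vol-1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(II)}]
Apply Lemma \ref{lem-cap} with $c=0$ and $R_j=2^j$. The series diverges by \eqref{vol-2}, because $\int_{2^{j+1}}^{2^{j+2}}(r/V(r))^{\frac1{m-1}}dr\lesssim x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(III)}]
Fix $T>\essinf u$ and let $v=\min\{u,T\}$. Given a test function $\psi$, use $\psi\min\{1,(T-u)_+/\epsilon\}$ in \eqref{weak}. Differentiating the second factor produces a nonpositive term, which we discard. Letting $\epsilon\to0$ and using $p<0<q$, we obtain
\[
T^p\int_M|\nabla v|^q\psi\,d\mu\le\int_M|\nabla v|^{m-2}(\nabla v,\nabla\psi)\,d\mu.
\]
Since $q\ne m-1$, a positive multiple of $v$ solves \eqref{equ} with the exponents $(0,q)\in G_1$. By \textbf{(I)} and \eqref{vol-3}, $v$ is constant, and hence so is $u$.
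\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(IV)}]
Fix $T>\essinf u$, and apply Lemma \ref{lem-cap} with $c=T^p$ and $R_j=j$. By \eqref{vol-4}, $V(j+1)\le e^{cj}$ for infinitely many $j$. For these $j$ we have $x_j\ge1$, so the series diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(V)}]
\textbf{Case $p=0$.} Apply Lemma \ref{lem-cap} with $c=1$ and $R_j=j$. The series diverges by \eqref{vol-50}, because $\int_{j+1}^{j+2}(e^r/V(r))^{\frac1{m-1}}dr\lesssim x_j$.

\textbf{Case $p>0$.} We combine the logarithmic substitution of \cite{SX,QSX} with an exponential weight of exactly the critical rate, in the spirit of \cite{LW}. Write $H=H(p)$ and $z=|\nabla u|/u$. Let $\varphi\ge0$ be Lipschitz with compact support. By \eqref{lower}, $u^{1-m}\varphi$ is a test function. Since $p+q=m-1$, \eqref{weak} becomes
\begin{equation}\label{log}
\int_M\big(z^q+(m-1)z^m\big)\varphi\,d\mu\le\int_Mz^{m-1}|\nabla\varphi|\,d\mu<\infty.
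\end{equation}
Suppose that $u$ is nontrivial, and fix $r_0$ with $\int_{B_{r_0}}z^md\mu>0$. For $R>r_0+1$ take
\[
\varphi=e^{-H(\rho-r_0)_+}\chi^m,\qquad\chi=\min\{1,(R-\rho)_+\}.
\]
On $B_{r_0}$ we have $\varphi=1$. On $B_{R-1}\setminus B_{r_0}$ we have $|\nabla\varphi|\le H\varphi$ a.e., so \eqref{def-H} gives
\[
z^{m-1}|\nabla\varphi|\le\big(z^q+(m-1)z^m\big)\varphi.
\]
On $B_R\setminus B_{R-1}$, Young's inequality gives
\[
z^{m-1}|\nabla\varphi|\le(H+m)(z\chi)^{m-1}e^{-H(\rho-r_0)}\le(m-1)z^m\varphi+Ce^{-HR},
\]
with $C$ independent of $R$. Therefore \eqref{log} yields
\[
0<(m-1)\int_{B_{r_0}}z^md\mu\le Ce^{-HR}V(R)\quad\mbox{for all $R>r_0+1$},
\]
contrary to \eqref{vol-5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(VI)}]
Here $k=m-1-q>0$ and $p<k$. If $p\le0$, then $u$ satisfies $\Delta_mu+T^p|\nabla u|^q\le0$ below any level $T>\essinf u$, and Proposition \ref{prop-wmp} applies.

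If $0<p<k$, let $\beta=1-p/k\in(0,1)$ and $v=u^\beta$. By \eqref{lower}, $v\in W^{1,m}_{loc}(M)$, and $(\beta u^{\beta-1})^{m-1}\psi$ is a test function whenever $\psi$ is. Insert it in \eqref{weak} and discard the nonpositive term produced by differentiating the power of $u$. Since $(\beta-1)k+p=0$, we get
\begin{align*}
\int_M|\nabla v|^{m-2}(\nabla v,\nabla\psi)\,d\mu
&\ge\int_M(\beta u^{\beta-1})^{m-1}u^p|\nabla u|^q\psi\,d\mu\\
&=\beta^k\int_M|\nabla v|^q\psi\,d\mu.
\end{align*}
By Proposition \ref{prop-wmp}, $v$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-wmp}]
Suppose that $v$ is such a solution. By continuity, a test function that vanishes on $\{v\ge T'\}$, with $T'<T$, has compact support in $\{v<T\}$. So Proposition \ref{prop-wmp} applies with $q=0$, and $v$ is constant. But a constant does not satisfy $\Delta_mv+l\le0$.
\end{proof}

\section{Counter Examples}

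The examples in \cite{GS,SX} start from an explicit metric and glue together local solutions; see also \cite{QS} for a construction through the radial flux. We prescribe the solution first and read off the metric from the equation.

Let $d\theta^2$ be the standard metric on $\mathbb S^{n-1}$, and $\omega$ its total volume. For a smooth function $S>0$, consider the metric
\begin{equation}\label{metric}
dr^2+(S(r)/\omega)^{\frac2{n-1}}d\theta^2.
\end{equation}
The level sets of $r$ have area $S(r)$. If $U=U(r)$ and $w=-U'>0$, then
\begin{equation}\label{radial}
\Delta_mU=-S^{-1}(Sw^{m-1})'.
\end{equation}

\begin{lemma}\label{lem-model}
Let $w$ be smooth, positive and integrable on $[1,\infty)$, and let $u_\infty\ge0$. Define
\begin{equation}\label{def-S}
\begin{gathered}
U(r)=u_\infty+\int_r^\infty w\,ds,\qquad A(r)=\int_1^rU^pw^{q-m+1}ds,\\
S_0=w^{1-m}e^{A}.
\end{gathered}
\end{equation}
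If $W:[1,\infty)\to(0,\infty)$ is nondecreasing and
\begin{equation}\label{goal}
\int_1^rS_0\,ds\lesssim W(r)\quad\mbox{for $r\ge1$},
\end{equation}
then conclusions \textbf{\textup{(A)}} and \textbf{\textup{(B)}} of Theorem \ref{thm-ex} hold.
\end{lemma}

\begin{proof}
In both parts we extend $w$ to the left as a smooth positive function, and extend $U$, $A$ and $S_0$ by \eqref{def-S}. Then
\begin{equation}\label{ode}
(S_0w^{m-1})'=A'e^A=S_0U^pw^q.
\end{equation}

\textbf{(A)} Extend $w$ to $\mathbb R$ with $w=1$ on $(-\infty,0]$. Give $\mathbb R\times\mathbb S^{n-1}$ the metric \eqref{metric} with $S=\epsilon S_0$. It is complete, because the coordinate $r$ is proper and $1$-Lipschitz. By \eqref{radial} and \eqref{ode}, $U$ is a smooth positive solution of \eqref{equation}, and $|\nabla U|=w>0$.

Take $o$ in the slice $r=0$. Since $S_0\le1$ on $(-\infty,0]$, for $R\ge1$ we have
\[
V(R)\le\epsilon\int_{-R}^RS_0\,ds\le C\epsilon\,(R+W(R)).
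\]
H\"older's inequality, the bound $w^{1-m}\le S_0$ on $[1,\infty)$, and \eqref{goal} give
\[
(R-1)^m\le\Big(\int_1^\infty w\,ds\Big)^{m-1}\int_1^Rw^{1-m}ds\lesssim W(R).
\]
Together with $W\ge W(1)>0$, this shows that $R\lesssim W(R)$. Hence $V\le W$ on $[1,\infty)$ when $\epsilon$ is small.

\textbf{(B)} Fix $\alpha>0$ with $\alpha\max\{m-1,|q-m+1|\}<1$. Extend $w$ to $(0,\infty)$ with $w=r^\alpha$ near $0$. As $r\to0$, the function $U$ has a finite positive limit, $A$ has a finite limit, and $rA'(r)\to0$. Thus $S_0$ is integrable near $0$, and
\[
\zeta_0(r):=\omega r^{n-1}/S_0(r)=\omega r^{n-1+\alpha(m-1)}e^{-A(r)}\quad\mbox{for small $r$}
\]
is increasing on some interval $(0,r_1)$ and tends to $0$ as $r\to0$.

Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$, and supported in $[0,r_2]$, where $r_2<r_1$. Put $\zeta(r)=\int_0^r\chi\zeta_0'\,ds$. Then $\zeta$ is positive and nondecreasing, equals $\zeta_0$ near $0$, and is bounded by $\zeta_0(r_2)$. The metric \eqref{metric} with $S=\zeta S_0$ is Euclidean near $r=0$, so it is a smooth complete metric on $\mathbb R^n$. With $o$ the origin, \eqref{goal} gives
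\[
V(R)\le\zeta_0(r_2)\int_0^RS_0\,ds\le W(R)\quad\mbox{for $R\ge1$},
\]
provided that $r_2$ is small.

The function $u(x)=U(|x|)$ is positive, nonconstant and of class $C^1$. By \eqref{ode} and $\zeta'\ge0$,
\[
(Sw^{m-1})'\ge SU^pw^q\quad\mbox{on $(0,\infty)$}.
\]
So \eqref{equ} holds classically away from $o$, and $u^p|\nabla u|^q$ is integrable near $o$. The flux $Sw^{m-1}$ through $\partial B_r$ tends to zero with $r$. Integrating by parts outside $B_r$ and letting $r\to0$ gives \eqref{weak} for smooth $\psi$, and then for all test functions by approximation.
\end{proof}

The next lemma replaces an arbitrary monotone bound by a regular minorant.

\begin{lemma}\label{lem-reg}
Let $\gamma>0$ and $0<d<D$. Let $L:[1,\infty)\to(0,\infty)$ be nondecreasing with $\int_1^\infty(r^D/L(r))^\gamma\frac{dr}r<\infty$. Then there is a smooth, positive, nondecreasing function $h$ on $(0,\infty)$ such that
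\[
r^dh(r)\le L(r)\quad\mbox{for $r\ge1$},\qquad
\int_1^\infty\Big(\frac{r^{D-d}}{h(r)}\Big)^\gamma\frac{dr}r<\infty.
\]
\end{lemma}

\begin{proof}
Set $L=L(1)$ on $(0,1)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$. The function
\[
y(r)=\int_0^\infty\chi\Big(\frac sr\Big)\Big(\frac{s^d}{L(s)}\Big)^\gamma\frac{ds}s
\]
is finite, smooth, positive and nonincreasing. Restricting the integral to $[r/2,r]$ shows that $(r^d/L(r))^\gamma\lesssim y(r)$. By Fubini's theorem,
\[
\int_1^\infty r^{(D-d)\gamma}y(r)\frac{dr}r\lesssim\int_{1/4}^\infty\Big(\frac{s^D}{L(s)}\Big)^\gamma\frac{ds}s<\infty.
\]
It remains to take $h=c\,y^{-1/\gamma}$ with a small $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
By Lemma \ref{lem-model}, it suffices to choose $w$ and $u_\infty$ so that \eqref{goal} holds. Throughout, $r\ge1$.

$\bullet$ \textbf{Case of $G_1$.} Let $\delta$, $\gamma$ and $D$ be as in \eqref{def-D}. Since $q<m$, we can fix $d\in(m,D)$. As $W$ is not admissible, Lemma \ref{lem-reg} applies to $L=W$. Take
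\[
w=(r^{d-1}h)^{-\frac1{m-1}},\qquad u_\infty=0.
\]
Because $d>m$ and $h$ is nondecreasing, $w$ is integrable and $U(r)\lesssim rw(r)$. Using $p\ge0$ and $D\gamma=p+\gamma+1$, we get
\[
A'=U^pw^{q-m+1}\lesssim r^pw^\delta=\frac1r\Big(\frac{r^{D-d}}h\Big)^\gamma.
\]
Hence $A$ is bounded, $S_0\lesssim r^{d-1}h$, and $\int_1^rS_0\,ds\lesssim r^dh(r)\le W(r)$.

$\bullet$ \textbf{Case of $G_2$.} Apply Lemma \ref{lem-reg} with $L=W$, $\gamma=\frac1{m-1}$, $D=m$ and $d=1$. Then $w=h^{-\frac1{m-1}}$ is bounded and integrable. Take $u_\infty=1$, so that $U$ lies between two positive constants. Since $q-m+1\ge1$, we have $A'\lesssim w$. Hence $A$ is bounded, and $\int_1^rS_0\,ds\lesssim rh(r)\le W(r)$.

$\bullet$ \textbf{Case of $G_3$.} Here $(0,q)\in G_1$, and $W$ is not $(0,q)$-admissible. Take the function $w$ constructed above for $(0,q)$, but let $u_\infty=1$. Then $U^p\le1$, so $S_0$ is no larger than it was for $(0,q)$.

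$\bullet$ \textbf{Case of $G_4$.} There is $\epsilon>0$ with $e^{2\epsilon r}\lesssim W(r)$. Take $w=e^{-\epsilon r/(m-1)}$ and $u_\infty=\epsilon^{1/p}$. Then $A'=U^p\le\epsilon$, so $S_0\le e^{2\epsilon r}$ and \eqref{goal} follows.

$\bullet$ \textbf{Case of $G_5$ with $p>0$.} We have $e^{H(p)r}\lesssim W(r)$. As in \cite{SX}, let $U=e^{-\eta r}$, where $\eta$ is the minimum point in \eqref{def-H}. That is, $w=\eta e^{-\eta r}$ and $u_\infty=0$. Then $A'=\eta^{-p}$, and $S_0$ is a constant multiple of $e^{H(p)r}$. This gives \eqref{goal}.

$\bullet$ \textbf{Case of $G_5$ with $p=0$.} Let $L(x)=W(\max\{1,\ln x\})$. The substitution $x=e^r$ shows that Lemma \ref{lem-reg} applies with $\gamma=\frac1{m-1}$, $D=1$ and $d=\frac12$, and that
\[
w(r)=\Big(\frac{e^{r/2}}{h(e^r)}\Big)^{\frac1{m-1}}
\]
is integrable. Take $u_\infty=0$. Here $A=r-1$, so $S_0\le e^{r/2}h(e^r)$ and
\[
\int_1^rS_0\,ds\le2e^{r/2}h(e^r)\le2W(r).
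\]

$\bullet$ \textbf{Case of $G_6$.} Let $k=m-1-q$. Apply Lemma \ref{lem-reg} with $L=\ln(2+W)$, $\gamma=1/k$, $D=k+1$ and $d=1$. Then
\[
rh(r)\le\ln(2+W(r)),\qquad I:=\int_1^\infty h^{-1/k}dr<\infty.
\]
Take $w=Kh^{-1/k}$ and $u_\infty=K$, so that $K\le U\le(1+I)K$. Since $p<k$, we can fix $K$ so large that
\[
A'=U^pw^{-k}\le(1+I)^{|p|}K^{p-k}h\le h/2.
\]
As $h$ is nondecreasing, $A(r)\le rh(r)/2$. Both $r$ and $h(r)$ are bounded by a constant multiple of $rh(r)$. Therefore
\[
\int_1^rS_0\,ds\lesssim r\,h(r)^{\frac{m-1}k}e^{rh(r)/2}\lesssim e^{rh(r)}\le2+W(r)\lesssim W(r).
\]
Thus \eqref{goal} holds in every case.
\end{proof}

\begin{thebibliography}{GHHS26b}

\bibitem[BMPR18]{BMPR} B. Bianchini, L. Mari, P. Pucci and M. Rigoli, \emph{On the interplay among maximum principles, compact support principles and Keller--Osserman conditions on manifolds}, arXiv:1801.02102.

\bibitem[BK06]{BK} S. M. Buckley and P. Koskela, \emph{Ends of metric measure spaces and Sobolev inequalities}, Math. Z. \textbf{252} (2006), 275--285.

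\bibitem[CY75]{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[Gri87]{G86} A. Grigor'yan, \emph{On stochastically complete manifolds}, Soviet Math. Dokl. \textbf{34} (1987), 310--313.

\bibitem[Gri99]{G99} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem[GS14]{GS} A. Grigor'yan and Y. Sun, \emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{67} (2014), 1336--1352.

\bibitem[GSV20]{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, \emph{Superlinear elliptic inequalities on manifolds}, J. Funct. Anal. \textbf{278} (2020), 108444.

\bibitem[GHHS26a]{GHHS1} Q. Gu, L. Hao, X. Huang and Y. Sun, \emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs}, arXiv:2604.24932.

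\bibitem[GHHS26b]{GHHS2} Q. Gu, L. Hao, X. Huang and Y. Sun, \emph{A volume-growth criterion for the $p$-Laplace inequality on weighted graphs}, arXiv:2605.10446.

\bibitem[HKM93]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[Hol99]{Holo} I. Holopainen, \emph{Volume growth, Green's functions, and parabolicity of ends}, Duke Math. J. \textbf{97} (1999), 319--346.

\bibitem[LW01]{LW} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum}, J. Differential Geom. \textbf{58} (2001), 501--534.

\bibitem[MP01]{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem[PRS03]{PRS03} S. Pigola, M. Rigoli and A. G. Setti, \emph{A remark on the maximum principle and stochastic completeness}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1283--1288.

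\bibitem[PRS05]{PRS05} S. Pigola, M. Rigoli and A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174} (2005), no. 822.

\bibitem[QS26]{QS} Y. Qin and Y. Sun, \emph{Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803.

\bibitem[QSX26]{QSX} Y. Qin, Y. Sun and J. Xiao, \emph{Sharp volume tests and entropy thresholds for quasilinear elliptic inequalities with gradient reactions}, arXiv:2610.35688.

\bibitem[SXX22]{SXX} Y. Sun, J. Xiao and F. Xu, \emph{A sharp Liouville principle for $\Delta_mu+u^p|\nabla u|^q\le0$ on geodesically complete noncompact Riemannian manifolds}, Math. Ann. \textbf{384} (2022), 1309--1341.

\bibitem[SX21]{SX} Y. Sun and F. Xu, \emph{Liouville's theorems to quasilinear differential inequalities involving gradient nonlinearity term on manifolds}, arXiv:2102.02073.

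\end{thebibliography}

\end{document}
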